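# A short proof of the sparse recovery threshold for random sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Sah, Sawhney and Zhu determined, up to a factor $(\log n)^{\omega(1)}$, how many columns a random $\pm1$ matrix with $n$ rows can have before some $(1-\delta)n$ of them become linearly dependent. We give a short elementary proof, which also locates the threshold up to a constant factor. The main step is an induction on coordinates based on the Cauchy–Davenport inequality. It replaces both the inverse Littlewood–Offord machinery and the two-phase rank argument of the original proof.

## 1. Introduction

A real matrix is *$s$-robust* if its kernel contains no nonzero vector with at most $s$ nonzero coordinates. Equivalently, every set of at most $s$ columns is linearly independent. In compressed sensing, $2s$-robustness is the condition under which every $s$-sparse vector is determined by its image.

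Let $M=M_{n,d}$ be an $n\times d$ matrix with independent uniform $\pm1$ entries. Fix $0<\delta<1$, and put
$$\alpha=1-\delta,\qquad s=\alpha n,\qquad d_*=n^{1+1/(2\alpha)}.$$

**Previous work.** The main theorem of Ferber, Sah, Sawhney and Zhu [4, Theorem 1.2] states the following. Let $\varepsilon=\omega(\log\log n/\log n)$. Then with high probability $M$ is $s$-robust if $d\le n^{-\varepsilon}d_*$, and is not $s$-robust if $d\ge n^{\varepsilon}d_*$. The authors expected that the window could be narrowed to a constant factor. To my knowledge, theirs is the best previous result and the only previous proof.

We prove the following.

**Theorem 1.** *There are constants $c,C>0$, depending only on $\delta$, such that as $n\to\infty$:*

*(a) if $d\le c\,d_*$, then $M$ is $s$-robust with probability at least $1-2^{-n+o(n)}$;*

*(b) if $d\ge C\,d_*$, then with probability $1-o(1)$ some $2\lfloor s/2\rfloor$ columns of $M$ sum to zero, so $M$ is not $s$-robust.*

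Since $n^\varepsilon\to\infty$, this contains the theorem of [4] and gives the constant-factor window expected there. The failure probability in (a) is optimal up to the $o(n)$ term, because two given columns coincide with probability $2^{-n}$. We do not determine the sharp constant in the threshold.

**What is new.** In [4], robustness is proved in two phases. The first excludes structured kernel vectors of a submatrix. It uses a dyadic decomposition and two imported theorems: a Halász inequality over $\mathbb F_p$ and a counting inverse Littlewood–Offord theorem [3, Theorems 1.4 and 1.7]. A separate lemma shows that every $s$ columns have nearly full rank. The second phase raises that rank by exposing reserved rows one at a time.

Our proof uses none of these steps. Part (a) is a single first-moment calculation over all sparse vectors. We bound the resulting sum by summing out one coordinate at a time, using Lemma 2. Apart from Bertrand's postulate and routine estimates, the only outside input is the following classical fact [7, Chapter 5].

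**Cauchy–Davenport inequality.** *If $p$ is prime and $A,B\subseteq\mathbb F_p$ are nonempty, then $|A+B|\ge\min\{p,\,|A|+|B|-1\}$.*

For (b) we follow [4] in applying the second moment method to zero-sum sets of columns. A single inequality, valid for all overlaps (Lemma 4), replaces the two correlation lemmas of [4] and their asymptotic expansion of binomial sums.

**Credit for ideas.** Reducing modulo a prime and treating small supports by a trivial count are standard steps, also used in [4]. Applying Cauchy–Davenport-type growth to level sets goes back to Halász [5]. Sumset growth also underlies the optimal inverse theorem of Nguyen and Vu [6]. The set $B$ in Lemma 2 is a version of the "neighbourhood" in the greedy argument of Campos, Jenssen, Michelen and Sahasrabudhe [1]. Exposing coefficients one at a time while tracking an $\ell^2$ norm appears in Tikhomirov's inversion of randomness [8].

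Logarithms are natural, and implied constants may depend on $\delta$. Throughout, $\xi_1,\xi_2,\dots$ are independent uniform signs.

## 2. Summing out one coordinate

Let $p$ be an odd prime. For $v\in\mathbb F_p^h$ define
$$f_v(x)=\mathbb P(\xi_1v_1+\dots+\xi_hv_h=x),\qquad r(v)=\|f_v\|_2^2=\sum_{x\in\mathbb F_p}f_v(x)^2 .$$
Thus $0<r(v)\le1$, and $r=1$ for the empty vector. We write $(v,a)$ for $v$ with the coordinate $a$ appended. The key lemma says that few choices of $a$ leave $r$ almost unchanged.

**Lemma 2.** *Suppose that $r:=r(v)>2/p$. List the nonzero elements of $\mathbb F_p$ as $a_1,\dots,a_{p-1}$ so that $r(v,a_1)\ge\dots\ge r(v,a_{p-1})$. Then for every $j$,*
$$r(v,a_j)\le r\exp\big(-\min\{jr,1\}^2/36\big).$$

*Proof.* Write $f=f_v$ and $T_af(x)=f(x+2a)$, and put $D(a)=\|f-T_af\|_2$. Translations are isometries, so $D(a+b)\le D(a)+D(b)$. The function $f_{(v,a)}$ is a translate of $(f+T_af)/2$, so the parallelogram law gives
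$$r(v,a)=r(v)-D(a)^2/4. \tag{1}$$

Let $B=\{b\in\mathbb F_p: D(b)^2\le r\}$. Since $D(b)^2=2r-2\langle f,T_bf\rangle$, each $b\in B$ has $\langle f,T_bf\rangle\ge r/2$. These inner products are nonnegative, and their sum over all $b\in\mathbb F_p$ is $1$. Hence $|B|\le2/r$.

Now let $A=\{0,a_1,\dots,a_j\}$ and $\ell=\lceil 2/(jr)\rceil$. By Cauchy–Davenport, the $\ell$-fold sumset $A+\dots+A$ has at least $\min\{p,\ell j+1\}>2/r$ elements. It therefore contains some $b\notin B$. By (1) we have $D\le D(a_j)$ on $A$, so
$$\sqrt r<D(b)\le \ell\,D(a_j).$$
Using (1) again, $r(v,a_j)\le r\big(1-1/(4\ell^2)\big)$. The lemma follows because $\ell\le 2/(jr)+1\le3/\min\{jr,1\}$. ∎

**Proposition 3.** *Let $t=36\log p$. For every integer $h\ge1$ and every real $q\ge h+t$,*
$$Z_h(q):=\sum_{v\in(\mathbb F_p^\times)^h}r(v)^q\le\Big(\frac{15}{\sqrt h}\Big)^{q-t}+2^qp^{h-q}.$$

*Proof.* Let $V_h=\{v\in(\mathbb F_p^\times)^h:r(v)>2/p\}$, so $V_0$ consists of the empty vector. The vectors outside $V_h$ contribute at most $p^h(2/p)^q$, which is the second term.

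Identity (1) holds for every $v$, so appending a coordinate never increases $r$. Hence every member of $V_h$ has the form $(v,a)$ with $v\in V_{h-1}$ and $a\ne0$. Fix $v\in V_{h-1}$ and write $r=r(v)$. We use Lemma 2 twice.

First, for every $a\neq0$ it gives $r(v,a)^{-2}\ge r^{-2}e^{r^2/18}\ge r^{-2}+1/18$. By induction we recover a form of the Erdős–Littlewood–Offord bound [2]:
$$r(w)\le\sqrt{18/h}\qquad\text{for all }w\in V_h. \tag{2}$$

Second, put $u=h+t$. Then
$$\sum_{a\ne0}\Big(\frac{r(v,a)}{r}\Big)^{u}\le\sum_{j\ge1}e^{-ur^2j^2/36}+pe^{-u/36}\le\frac{3\sqrt\pi}{r\sqrt u}+e^{-h/36}\le\frac{9}{r\sqrt h}.$$
Here we bounded the sum over $j$ by a Gaussian integral, and used $e^{h/36}\ge1+h/36\ge\sqrt h/3$. In other words,
$$\sum_{a\ne0}r(v,a)^{h+t}\le\frac9{\sqrt h}\;r(v)^{h-1+t}.$$
Sum this over $v\in V_{h-1}$ and induct on $h$. Since $h!\ge(h/e)^h$, we obtain
$$\sum_{w\in V_h}r(w)^{h+t}\le\frac{9^h}{\sqrt{h!}}\le\Big(\frac{15}{\sqrt h}\Big)^h. \tag{3}$$

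Finally, write $r(w)^q=r(w)^{q-h-t}\,r(w)^{h+t}$. By (2) and (3), the vectors in $V_h$ contribute at most $(15/\sqrt h)^{q-t}$. ∎

## 3. Proof of Theorem 1(a)

Set $c=(\sqrt\alpha/150)^{1/\alpha}$. Let $n$ be large, and choose a prime $p$ with $n^{1/\delta}\le p\le2n^{1/\delta}$.

Suppose $M$ is not $s$-robust. As $M$ has integer entries, it has an integer kernel vector with at most $s$ nonzero entries, whose greatest common divisor is $1$. This vector remains nonzero modulo $p$.

Let $E_k$ be the expected number of kernel vectors of $M$ over $\mathbb F_p$ with exactly $k$ nonzero coordinates. The rows are independent, so
$$E_k=\binom dk\sum_{v\in(\mathbb F_p^\times)^k}f_v(0)^n.$$
It suffices to show that $E_k\le2^{-n+o(n)}$, uniformly for $1\le k\le s$. Put $k_0=n/\log^2n$.

**The range $k\le k_0$.** Conditioning on all signs but one shows that $f_v(0)\le1/2$. Hence $E_k\le(dp)^{k_0}2^{-n}=2^{-n+o(n)}$.

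**The range $k_0\le k\le s$.** Split $v=(v',v'')$ into parts of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. By Cauchy–Schwarz,
$$f_v(0)=\sum_xf_{v'}(x)f_{v''}(-x)\le\sqrt{r(v')\,r(v'')}.$$
Therefore
$$E_k\le\binom dk\, Z_{\lfloor k/2\rfloor}(n/2)\,Z_{\lceil k/2\rceil}(n/2).$$

We have $t=36\log p=O(\log n)$, so both lengths $h$ satisfy $h\ge k/3$ and $n/2-h\ge\delta n/4\ge t$. Proposition 3 and $p^\delta\ge n$ now give
$$Z_h(n/2)\le n^t\Big(\frac{26}{\sqrt k}\Big)^{n/2}+\Big(\frac2{\sqrt n}\Big)^{n/2}\le\Big(\frac{27}{\sqrt k}\Big)^{n/2},$$
where the last step uses $n^t=e^{o(n)}$. Also $\binom dk\le d^k/k!\le e^n(d/n)^k$, because $n^k/k!\le e^n$. Thus
$$E_k\le\big(c\,n^{1/(2\alpha)}\big)^k\Big(\frac{75}{\sqrt k}\Big)^n.$$

The logarithm of the right side is convex in the real variable $k$, so it is largest at an endpoint of $[k_0,\alpha n]$. At $k=k_0$ the right side is $e^{o(n)}(75\log n/\sqrt n)^n\le2^{-n}$. At $k=\alpha n$ it equals $(75c^\alpha/\sqrt\alpha)^n=2^{-n}$. Hence $E_k\le2^{-n}$ throughout this range. ∎

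## 4. Proof of Theorem 1(b)

Let $k=2\lfloor s/2\rfloor$ and
$$\beta=\mathbb P(\xi_1+\dots+\xi_k=0)=2^{-k}\binom k{k/2}=\Theta(k^{-1/2}).$$

**Lemma 4.** *If $S,S'$ are sets of $k$ indices with $|S\cap S'|=m$, then*
$$P:=\mathbb P\Big(\sum_{i\in S}\xi_i=\sum_{i\in S'}\xi_i=0\Big)\le\beta^2\,(e/\beta)^{m^2/k^2}.$$

*Proof.* Trivially $P\le\beta$, which settles the case $m=k$. So assume $y:=m^2/k^2<1$.

Expand the indicator of the event $\sum_{i\in S}\xi_i=0$ in the orthonormal basis of monomials $\xi_I=\prod_{i\in I}\xi_i$, $I\subseteq S$. The coefficient of $\xi_I$ is $\beta$ times the conditional mean of $\xi_I$ given the event. By symmetry this mean depends only on $|I|$; call it $\gamma_{|I|}$.

On the event we have $\prod_{i\in S}(1+z\xi_i)=(1-z^2)^{k/2}$. Taking conditional means and comparing coefficients of $z$ gives
$$\gamma_{2j+1}=0,\qquad \gamma_{2j}=(-1)^j\binom{k/2}j\Big/\binom k{2j}.$$
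The same expansion holds for $S'$, and only monomials with $I\subseteq S\cap S'$ occur in both. By orthonormality,
$$\frac P{\beta^2}=\sum_{0\le j\le m/2}\binom m{2j}\gamma_{2j}^2=\sum_{0\le j\le m/2}\frac{\binom m{2j}}{\binom k{2j}}\cdot\frac{\binom{k/2}j^2}{\binom k{2j}}\le\sum_{j\ge0}y^j=\frac1{1-y}\le e^{y/(1-y)}.$$
Here the first fraction in each summand is at most $(m/k)^{2j}$, and the second is at most $1$ by Vandermonde's identity. Combining this bound with $P/\beta^2\le1/\beta$ gives
$$P/\beta^2=(P/\beta^2)^{1-y}\,(P/\beta^2)^{y}\le e^y\beta^{-y}. \qquad ∎$$

Now put $\Lambda=(e/\beta)^{n/k}$ and $L=\lceil6\Lambda\rceil$. Since $n/k=1/\alpha+O(1/n)$, both are $\Theta(n^{1/(2\alpha)})$. So $kL\le d$ if $C$ is large enough.

Take $k$ disjoint blocks of $L$ columns of $M$. A *transversal* consists of one column from each block. Let $X$ be the number of transversals whose columns sum to zero, so $\mathbb EX=L^k\beta^n$.

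Two independent uniform transversals share exactly $m$ columns with probability $w_m=\binom kmL^{-m}(1-1/L)^{k-m}$. Applying Lemma 4 in each of the $n$ independent rows,
$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\sum_{m=0}^kw_m\,\Lambda^{m^2/k}.$$

Let $m_0=\sqrt k/\log k$. Since $\sum_m w_m=1$, the terms with $m\le m_0$ contribute at most $\Lambda^{1/\log^2k}=1+o(1)$.

For $m>m_0$, the bound $\binom km\le(ek/m)^m$ shows that the $m$th term is at most $\psi(m)^m$, where
$$\psi(x)=\frac{ek\,\Lambda^{x/k}}{xL}.$$
The function $\log\psi$ is convex. We have $\psi(k)\le e/6<1/2$. We also have $\psi(m_0)=O(\sqrt k\log k/L)=o(1)$, because $1/(2\alpha)>1/2$. Thus $\psi\le1/2$ on $[m_0,k]$ for large $n$, and these terms contribute at most $\sum_{m>m_0}2^{-m}=o(1)$.

Hence $\mathbb EX^2\le(1+o(1))(\mathbb EX)^2$. By Chebyshev's inequality, $X>0$ with probability $1-o(1)$. ∎
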